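\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\lev}{level}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Sharp levels and a converse for the structure theorem
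on mod $p^m$ singular Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which theta series occur in a mod $p^m$ singular Siegel modular form
of weight $k$, level $N$ and $p$-rank $r$. If $p\nmid N$, the $p$-parts of the
elementary divisors of each quadratic form that occurs add up to at most $2k$.
This holds for every prime and every degree larger than $r$. For
$p>\max(3,r+1)$ it gives the optimal power of $p$ in the level, and we prove a
converse: the module of singular forms mod $p^m$, in the sense of Katz, is a
direct sum of cyclic modules indexed by an explicit set of quadratic forms.
Their orders are given by a closed formula if $p>r+2m-5$, and this range is
sharp. We also decide three conjectures of B\"ocherer and Kikuta.
\end{abstract}

\section{Introduction}
Singular Siegel modular forms over $\C$ are understood through the work of
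Resnikoff \cite{Res} and Freitag \cite{Fr}. Their theory has a qualitative and
a quantitative side.
\begin{itemize}\setlength{\itemsep}{0pt}
\item A singular form of rank $r$ has weight $r/2$ and is built from theta
series of quadratic forms in $r$ variables.
\item The level of the modular form controls the levels of these quadratic
forms.
\end{itemize}

B\"ocherer and Kikuta \cite{BK1} introduced mod $p^m$ singular forms and showed
that the weight $k$ and the $p$-rank $r$ satisfy $2k\equiv r$ mod
$(p-1)p^{m-1}$; the vector valued case is in \cite{BK4}. Their structure
theorem \cite[Theorem 3.2]{BK2} is the closest predecessor of this paper. It
concerns forms of degree $g\ge 2r$ and level $N$, for $p>r+1$. Such a form is
congruent to a combination of theta series of level dividing $p^eN$, with an
exponent $e$ that is left undetermined. They obtained $e=1$ for $r=2$, $N=1$,
$k=\frac{p+1}{2}$ in \cite{BK2}, and for certain $p$-adic Eisenstein series in
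\cite{BK3}.

In the opposite direction, B\"ocherer and Nagaoka \cite{BN2} studied
congruences between theta series of level $p$ and forms of level one. For an
even lattice $L$ of rank $r$, let $p^{a_1},\dots,p^{a_r}$ be the $p$-parts of
the elementary divisors of its Gram matrix, and put
\[ w(L):=\tfrac12\,(p^{a_1}+\dots+p^{a_r}). \]
Skoruppa \cite{Sk} proved for $p\ge5$ and $L$ of $p$-power level that the
degree one theta series of $L$ is congruent mod $p$ to a form of level one and
weight $w(L)$.

We show that $w(L)$ governs the quantitative side of the theory mod $p^m$. The
following statements hold in every degree $g>r$.
\begin{itemize}\setlength{\itemsep}{0pt}
\item For every prime $p\nmid N$, only lattices with $w(L)\le k$ occur in a mod
$p^m$ singular form. There is also an explicit bound for $p\mid N$ (Theorem
\ref{Thm:A}). For $p\nmid N$ and $p>r+1$ we get $p^e\le 2k-r+1$, which is
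optimal (Corollary \ref{Cor:e}).
\item For $p\nmid N$ and $p>\max(3,r+1)$, every lattice of rank $r$ with
$w(L)\le k$ and the right level and character does occur in a geometric form.
We describe the whole module of geometric singular forms mod $p^m$. For fixed
$g$, $N$ and almost all $p$, these forms are reductions of classical ones
(Theorem \ref{Thm:B}).
\item The orders of the cyclic summands of this module have a closed formula
if $p>r+2m-5$, in particular if $m\le3$. The formula fails outside this range
(Theorem \ref{Thm:C} and Corollary \ref{Cor:closed}).
\item Conjectures 3.1 and 3.5 of \cite{BK2} are true. Conjecture 3.4 is true as
regards the degree, but for small primes it needs denominators.
\end{itemize}
We do not prove a converse for $p\mid N$ or $p\le\max(3,r+1)$. For
$p\le r+2m-5$ the orders are characterized by a congruence for a single Jacobi
form of degree one, but in general we only estimate them.

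The use of an extremal Fourier--Jacobi index goes back to Freitag and is
central in \cite{BK1,BK2}. The control of the level away from $p$ by a
$q$-expansion principle follows \cite{BK2}. The congruence between the theta
series of a lattice and of a fixed sublattice is classical, and underlies
\cite{BN1,Sk}.

Section \ref{Sec:pre} collects notation and quoted results, and Section
\ref{Sec:res} states the theorems. In Section \ref{Sec:lev} we prove the bound
on $w(L)$ for Jacobi forms, and in Section \ref{Sec:desc} we transfer it to
singular forms. Section \ref{Sec:pm} treats powers of $p$ by a computation at
supersingular points. Section \ref{Sec:ex} proves the converse. Section
\ref{Sec:one} passes to a single weight for small primes, using a lemma from
the appendix.

\section{Preliminaries}\label{Sec:pre}
We fix a prime $p$, integers $m,k,N\ge1$ and $g\ge2$, and a Dirichlet character
$\chi$ mod $N$ with $\chi^2=1$ and $\chi(-1)=(-1)^k$. We put $b:=v_p(N)$,
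$I:=[\SL:\Gamma_0(p^b)]$ and, for odd $p$, $\chi_p:=(\frac{*}{p})$. We extend
$v_p$ to $\overline{\Q}$ and write $\pp$ for the maximal ideal. Further,
$\e(x)=e^{2\pi ix}$, $q=\e(\tau)$, $\theta(\tau)=\sum_{n\in\Z}q^{n^2}$, and
$E_h$ is the elliptic Eisenstein series of level one, weight $h$ and constant
term $1$.

\subsection{Lattices and theta series}
A \emph{lattice} is a free $\Z$-module $L$ of rank $r\ge0$ with a positive
definite quadratic form $Q:L\to\Z$. Its bilinear form is
$(x,y)=Q(x+y)-Q(x)-Q(y)$. We write $L^\vee$ for the dual, $D_L=L^\vee/L$,
$L(c)$ for $(L,cQ)$, and $A_n$ for the root lattices. Thus
$D_L\otimes\Z_p\cong\bigoplus_{i=1}^r\Z/p^{a_i}$. The level of $L$ is the least
$M\ge1$ with $MQ(L^\vee)\subset\Z$. For even $r$ we put
$\chi_L=\bigl(\frac{(-1)^{r/2}|D_L|}{*}\bigr)$.

Let $\Hom(T,L)$ be the set of isometric embeddings, and write $T\le L$ if it is
not empty. This partially orders the isometry classes, and a nonempty set of
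classes of bounded rank has a maximal element. Sums over lattices are sums over
isometry classes.

A positive semidefinite half-integral matrix of size $g$ defines a lattice $T$
of rank at most $g$, namely $\Z^g$ modulo the radical. The corresponding
Fourier coefficient of $F\in M_k(\Gamma_0^{(g)}(N),\chi)$ depends only on $T$,
and we denote it by $a_F(T)$. The theta series $\theta_L$ of degree $g$ has the
coefficients $\#\Hom(T,L)$.

\begin{Def}[\cite{BK1,BK2}]
A form $F\in M_k(\Gamma_0^{(g)}(N),\chi)_{\Zp}$ is \emph{mod $p^m$ singular of
$p$-rank} $r<g$ if $a_F(T)\equiv0$ mod $p^m$ whenever $\rk T>r$, and
$a_F(T)\not\equiv0$ mod $p$ for some $T$ of rank $r$.
\end{Def}

Let $G_L$ be a Sylow $p$-subgroup of the orthogonal group $O(L)$, and let
$L^\sigma$ be the sublattice fixed by $\sigma$. We put
\begin{equation}\label{eq:Theta}
\Theta_L:=\frac1{|O(L)|}\sum_{\sigma\in G_L}\theta_{L^\sigma}.
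\end{equation}
By Burnside's lemma, its coefficient at $T$ is $|G_L|/|O(L)|$ times the number
of $G_L$-orbits in $\Hom(T,L)$. This is $p$-integral, vanishes unless $T\le L$,
and equals $1$ for $T=L$. Hence the $\Theta_L$ with $\rk L\le g$ are linearly
independent mod $p$. If $p>\rk L+1$, then $G_L$ is trivial and $\Theta_L$ is a
unit multiple of $\theta_L$.

\subsection{Jacobi forms}
For $\tau\in\hh_1$, $z\in L\otimes\C$ and $\mu\in D_L$ we put
$\zeta^\lambda=\e((\lambda,z))$ and
\[ \vartheta_{L,\mu}=\sum_{\lambda\in\mu}q^{Q(\lambda)}\zeta^\lambda,\qquad
\vartheta_L=\vartheta_{L,0},\qquad
\hJ_L=\bigoplus_{\mu\in D_L}q^{-Q(\mu)}\Zp((q))\,\vartheta_{L,\mu}. \]
Let $J_L\subset\hJ_L$ be the module of Jacobi forms of weight $k$, index $L$
and character $\chi$ for $\Gamma_0(N)$ with coefficients in $\Zp$. If
$p\nmid N$ we allow poles at the cusps, that is, we only ask that the product
with a power of $\Delta$ be a holomorphic Jacobi form. The quotient $\hJ_L/J_L$
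is torsion free. Each $\alpha\in\Hom(T,L)$ gives maps $\alpha^*:\hJ_L\to\hJ_T$
and $J_L\to J_T$ by restriction of $z$. Our basic invariant is
\begin{equation}\label{eq:nu}
\nu(L):=\sup\{t\ge0\mid \vartheta_L\in J_L+p^t\hJ_L\}.
\end{equation}

For $\rk T<g$, the Fourier--Jacobi coefficient of $F$ of index $T$ and degree
one is
\begin{equation}\label{eq:FJ}
\phi_T(F)=\sum_{\lambda\in T^\vee}\ \sum_{n\in\Z,\ n\ge Q(\lambda)}
a_F(T_{n,\lambda})\,q^n\zeta^\lambda .
\end{equation}
Here $T_{n,\lambda}$ is generated, in a Euclidean space, by $T$ and a vector
$y$ with $Q(y)=n$ and orthogonal projection $\lambda$. If
$F\in M_k(\Gamma_0^{(g)}(N),\chi)_{\Zp}$, then $\phi_T(F)\in J_T$. Directly
from the definitions,
\begin{equation}\label{eq:FJtheta}
\phi_T(\theta_L)=\sum_{\alpha\in\Hom(T,L)}\alpha^*\vartheta_L .
\end{equation}

For even $r$, the vector $(\vartheta_{L,\mu})_\mu$ transforms with weight $r/2$
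under the Weil representation $\rho$ of $D_L$. If $\gamma\in\SL$ has lower left
entry $c$, each nonzero entry of $\rho(\gamma)$ is a root of unity times
$|cD_L|^{-1/2}$ \cite[Theorem 4.7]{Sch}.

\begin{Lem}\label{Lem:transfer}
Let $L$, $K$ be lattices of even rank with $L\otimes\Z_p\cong K\otimes\Z_p$,
and let $D_p$ be the common $p$-part of $D_L$ and $D_K$. Let $M$ be divisible
by the prime-to-$p$ parts of their levels. Then
\[ \iota:\ \sum_{\mu\in D_L}h_\mu\vartheta_{L,\mu}\longmapsto
\sum_{\mu\in D_p}h_\mu\vartheta_{K,\mu} \]
commutes with the action of $\Gamma_1(M)$ in every weight.
\end{Lem}
\begin{proof}
Write $D_L=D_p\oplus D'$. Both summands have even signature, since one of them
has odd order, and $\rho$ is the tensor product of their Weil representations.
In the second factor $\Gamma_1(M)$ fixes the basis vector attached to $0$. By
unitarity it preserves the span of the other basis vectors. The same applies
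to $K$.
\end{proof}

\subsection{Congruences for elliptic modular forms}
We use three known results. Weights are integral, and in (F1) and (F2) poles at
the cusps are allowed.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(F1)] (Deligne--Rapoport \cite[VII, Corollaire 3.12]{DR}) Let $f$ be a
form for $\Gamma(M)$ with coefficients in a number field, and let
$\gamma\in\Gamma_0(p^{v_p(M)})$. Then the minimal valuation $v_p$ of the
Fourier coefficients is the same for $f$ and $f|\gamma$.
\item[(F2)] (Katz \cite[Chapter V]{Ka2}) Let $\mathcal D$ be the ring of those
finite sums $\sum_hf_h$ whose $q$-expansion is $p$-integral, where $f_h$ is a
form of weight $h$ for $\Gamma_1(M)$ with rational coefficients. For $\delta$
prime to $pM$, the map
$[\delta]:\sum f_h\mapsto\sum\delta^hf_h|\langle\delta\rangle$ is an
automorphism of $\mathcal D$.
\item[(F3)] (Sturm \cite{St}) If a $\pp$-integral holomorphic form of weight
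$h$ for $\Gamma_0(p^b)$ is nonzero mod $\pp$, its reduction has order at most
$hI/12$ in $q$. For $b=0$ a pole may be allowed, as one sees by multiplying by
a power of $\Delta$.
\end{itemize}

\subsection{Geometric modular forms}
In this subsection $p\ge5$ and $p\nmid N$. Let $\X_n(M)$ be the stack over
$\Zp$ of principally polarized abelian schemes of dimension $n$ with an
isotropic subgroup that is \'etale locally isomorphic to $\mu_M^n$. It is
smooth with geometrically connected fibres. For $a\ge1$, the stack
$\X_n(p^aN)\otimes\Z/p^t$ is the ordinary locus of $\X_n(N)\otimes\Z/p^t$. Let
$\omega$ be the Hodge line bundle and $\omega^k(\chi)$ the twist of $\omega^k$
by $\chi\circ\det$. A \emph{geometric form mod $p^t$} is a section of
$\omega^k(\chi)$ on $\X_g(N)\otimes\Z/p^t$. We put $W=W(\overline{\F}_p)$. For
(G1)--(G3) see \cite[Chapters III--V]{FC} and \cite{Lan}.
\begin{itemize}\setlength{\itemsep}{0pt}
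\item[(G1)] A section of a vector bundle on $\X_n(M)\otimes\Z/p^t$ is
determined by its Fourier expansion at the standard cusp. A section over $\C$
whose expansion is defined over $\Zp$ is itself defined over $\Zp$.
\item[(G2)] Let $E$ be the universal elliptic curve. The form $Q$ and the
Poincar\'e bundle define a relatively ample line bundle on $E\otimes L$. Its
direct image $\J_L$ is a vector bundle. The $\vartheta_{L,\mu}$ are a basis of
it over $\hh_1$, and its value on the Tate curve is $\hJ_L$. Hence
$J_L=H^0(\X_1(N),\J_L\otimes\omega^k(\chi))$. As $\X_1(N)$ is tame with affine
coarse space, the sections mod $p^t$ are $J_L/p^tJ_L$.
\item[(G3)] Pass to a full level $M\ge3$ with $N\mid M$, $p\nmid M$, and to a
smooth toroidal compactification over $W$. Geometric forms extend to it. Over
each $\overline{\F}_p$-point of the open modular curve there is a boundary
point with completed local ring $\mathcal O[[s_1,\dots,s_{g(g-1)/2}]]$. Here
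$\mathcal O$ is a completed local ring of $E^{g-1}$, and the boundary is
$\prod s_i=0$. The expansion of a geometric form $F$ in the $s_i$ is its
Fourier--Jacobi expansion. Its coefficients come from sections of the bundles
$\J_T\otimes\omega^k(\chi)$ on $\X_1(N)\otimes\Z/p^t$, whose expansions are the
series (\ref{eq:FJ}).
\item[(G4)] (Chai--Oort \cite{CO}) At such a level $M$, the non-ordinary locus
over $\overline{\F}_p$ is irreducible, since $g\ge2$.
\end{itemize}

\section{Conjectures and results}\label{Sec:res}
We recall the three conjectures of \cite{BK2}. Conjecture 3.1 predicts that a
mod $p^m$ singular form is congruent to a true singular form. Conjecture 3.4
predicts that the structure theorem needs neither $g\ge2r$ nor $p>r+1$.
Conjecture 3.5 predicts $e=1$ for $m=1$ and $p\ge g+3$ in the smallest weights,
which are $\frac r2+\frac{p-1}2$ or $\frac r2+p-1$.

\begin{Def}
A lattice $L$ is \emph{admissible} if it satisfies the following conditions.
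\begin{itemize}\setlength{\itemsep}{0pt}
\item[(A1)] The prime-to-$p$ part of $\lev(L)$ divides $N$.
\item[(A2)] $w(L)\le kI$. For $p\nmid N$ this says $w(L)\le k$.
\item[(A3)] If $p$ is odd, then $s:=(2k-\rk L)/(p-1)$ is an integer, and
$\chi=\chi_L\chi_p^s$ on the integers prime to $2pN$.
\end{itemize}
\end{Def}
The levels of admissible lattices are bounded, so there are only finitely many
of each rank.

\begin{Thm}\label{Thm:A}
Let $p$ be any prime, and let $F\in M_k(\Gamma_0^{(g)}(N),\chi)_{\Zp}$ be mod
$p^m$ singular of $p$-rank $r<g$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item There are $c_L\in\Zp$, unique mod $p^m$, with
\[ F\equiv\sum_{L\ \mathrm{admissible},\ \rk L\le r}c_L\Theta_L \bmod p^m. \]
If $c_L\not\equiv0$, all the $L^\sigma$ in (\ref{eq:Theta}) are admissible. If
$p>r+1$, then $F$ is congruent to a $\Zp$-linear combination of the $\theta_L$
with $L$ admissible of rank $r$.
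\item $F$ is congruent mod $p^m$ to a true singular form of weight $r/2$. This
form is a $p$-integral $\Q$-linear combination of theta series of lattices of
rank $r$ satisfying {\rm(A1)} and {\rm(A3)}.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{Cor:e}
Let $p$ be odd, and let $L$ occur in Theorem \ref{Thm:A} (1).
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If $p\nmid N$ and $p>r+1$, then $\lev(L)\mid p^eN$ with
$e=\lfloor\log_p(2k-r+1)\rfloor$.
\item If $2k\le p(p-1)$, then $\lev(L)\mid pN$, for every $N$. In particular,
Conjecture 3.5 of \cite{BK2} holds.
\end{enumerate}
\end{Cor}

\begin{Rem}
(1) The exponent $e$ is optimal. Let $r\ge2$ be even, $p>r+1$ and
$2k=p^e+r-1$. The form $\theta_{A_1}^{2k}$ has level $4$. It is congruent mod
$p$ to $\theta_L$ for $L=A_1^{\perp(r-1)}\perp A_1(p^e)$, and the expansion is
unique.

(2) Conjecture 3.4, read with coefficients in $\Zp$, is false. Let $p$ be odd,
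$g\ge p$ and $A=A_{p-1}$. Then $\theta_A\equiv1$ mod $p$, because $A$ has an
automorphism of order $p$ with no nonzero fixed vector. So
$F=(\theta_A-\theta_{A(p)})/p$ is integral, and $a_F(A)=|O(A)|/p=2(p-1)!$ is a
unit. But the coefficient at $A$ of every theta series is divisible by
$|O(A)|$, hence by $p$.
\end{Rem}

We come to the converse.

\begin{Thm}\label{Thm:B}
Let $r<g$, $p>\max(3,r+1)$ and $p\nmid N$. The module of geometric forms mod
$p^m$ whose Fourier coefficients vanish in rank $>r$ is
\[ \bigoplus_{L\ \mathrm{admissible},\ \rk L\le r}
p^{\max(0,\,m-\nu(L))}\,(\Z/p^m)\;\theta_L , \]
and every summand is nonzero. In particular, for $m=1$ these $\theta_L$ form a
basis. There is a constant $p_0(g,N)$ such that for $p>p_0(g,N)$, and all $k$
and $m$, every element of this module is the reduction of a form in
$M_k(\Gamma_0^{(g)}(N),\chi)_{\Zp}$.
\end{Thm}

Some condition on $p$ is needed in the last assertion. The binary lattice of
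determinant $11$ is admissible for $p=11$, $N=1$, $k=6$, but there is no
nonzero classical form of level one and weight $6$ in degree $g>12$.

It remains to compute $\nu(L)$. Let $p\ge5$, $p\nmid N$, and let $L$ be
admissible of rank $r$. Let $p^a$ be the $p$-part of its level and
$r_a=\#\{i\mid a_i=a\}$. We put
\[ d=\frac{k-w(L)}{p-1},\qquad t_0=1+v_p(2k-r)\le\infty, \]
and, if $a\ge2$,
\[ P=(p+1)p^{a-2},\qquad t_1=1+\Bigl\lfloor\frac dP\Bigr\rfloor,\qquad
C_i=\binom{pi+r_a(p-1)/2}{i}. \]

\begin{Thm}\label{Thm:C}
With this notation, $1\le\nu(L)\le t_0$, and the following hold.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If $a\le1$ and $p>r+1$, then $\nu(L)=t_0$.
\item If $a\ge2$, then $\nu(L)\ge\min(t_0,t_1)$, and $\nu(L)\le i$ for every
$i\ge t_1$ with $p\nmid C_i$.
\item If $a\ge2$, $t_0>t_1$, $p\mid C_{t_1}$ and $d\ge t_1P-p^{a-2}$, then
$\nu(L)>t_1$.
\end{enumerate}
\end{Thm}

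\begin{Cor}\label{Cor:closed}
In Theorem \ref{Thm:B} assume also that $p>r+2m-5$, which is automatic for
$m\le3$. Then $\nu(L)$ may be replaced there by $1+v_p(2k-\rk L)$ if $a\le1$,
and by
\[ 1+\min\Bigl(v_p(2k-\rk L),\
\Bigl\lfloor\frac{k-w(L)}{(p^2-1)p^{a-2}}\Bigr\rfloor\Bigr)
\qquad\text{if } a\ge2. \]
If $r\ge2$ is even and $r+1<p\le r+2m-5$, this replacement is incorrect for
$N=4$ and suitable $k$, $\chi$.
\end{Cor}

\section{Specification of levels}\label{Sec:lev}
\begin{Prop}\label{Prop:adm}
Let $p$ and $N$ be arbitrary. If $\nu(L)\ge1$, then $L$ is admissible. For odd
$p$ we also have $\nu(L)\le1+v_p(2k-\rk L)$.
\end{Prop}
\begin{proof}
Let $r=\rk L$, and let $\phi\in J_L$ satisfy $\phi\equiv\vartheta_L$ mod $p^t$
with $t\ge1$.

\emph{Condition} (A3). Let $p$ be odd. We apply (F2) to
$p^{-t}(\phi(\tau,0)^2-\vartheta_L(\tau,0)^2)$. The constant terms give
$\delta^{2k}\equiv(\frac{-4}{\delta})^r\delta^r$ mod $p^t$ for all $\delta$
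prime to $2pN|D_L|$. Taking $\delta\equiv1$ mod $p$ and $\delta\equiv3$ mod $4$
shows that $r$ is even. Therefore $(p-1)p^{t-1}\mid2k-r$. The same argument
without the squares gives
$\chi(\delta)\delta^k\equiv\chi_L(\delta)\delta^{r/2}$ mod $p$, which is the
character relation in (A3).

For the other two conditions we replace $L$ by $L^{\perp4}$ and $\phi$ by
$\prod_{i=1}^4\phi(\tau,z_i)$. This preserves the level, multiplies $k$ and
$w(L)$ by $4$, and makes $\chi$ trivial. Write
$\phi=\sum h_\mu\vartheta_{L,\mu}$. The $h_\mu$ are forms of integral weight
for $\Gamma(N\lev(L))$. Modulo $p$ we have $h_0\equiv1$ and $h_\mu\equiv0$ for
$\mu\ne0$.

\emph{Condition} (A1). Let $c=p^jN$ with $j=v_p(\lev(L))$, and
$\gamma=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$. The form
$cQ$ vanishes mod $\Z$ on the $p$-part of $D_L$. Let $D'$ be the prime-to-$p$
part. Writing $\gamma$ as a conjugate of a translation by
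$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, we get for
$\mu\in D'$
\[ h_\mu|\gamma=\sum_{\mu'\in D'}\psi(\mu-\mu')h_{\mu'},\qquad
\psi(\mu)=\frac1{|D'|}\sum_{\lambda\in D'}\e\bigl(cQ(\lambda)+(\lambda,\mu)\bigr). \]
The $\psi(\mu)$ are $\pp$-integral. By (F1),
$\psi(\mu)\equiv h_\mu|\gamma\equiv0$ mod $\pp$ for $\mu\neq0$. By Fourier
inversion, $\e(cQ(\lambda))$ mod $\pp$ is independent of $\lambda\in D'$, so it
is $1$. These roots of unity have order prime to $p$, hence they equal $1$.
Thus $\lev(L)\mid c$.

\emph{Condition} (A2). We first specialize $\phi$ to a form congruent to a
power of a form without zeros. Over $\Z_p$, a lattice is an orthogonal sum of
lattices of rank one and, if $p=2$, of rescaled copies of $A_2$ and of the
hyperbolic plane $H$. We have
$\langle u\rangle^{\perp4}\cong\langle1\rangle^{\perp4}$ for every unit $u$,
because $u$ is the norm of an integral quaternion. Over $\Z_2$ we have
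$H^{\perp2}\cong A_2^{\perp2}$. Since $L$ is now a fourfold sum,
$L\otimes\Z_p\cong K\otimes\Z_p$, where $K$ is an orthogonal sum of lattices
$A_1(p^j)$ and, if $p=2$, $A_2(2^j)$.

For odd $p$ put $z_0=0$ and $U=\theta^2$. For $p=2$ let $z_0\in\frac13K$ have
one third of a minimal vector as its component in each summand, and put
$U=\eta(\tau)^3/\eta(3\tau)$. In both cases $U$ has weight one, level prime to
$p$ and no zero on $\hh_1$. We claim that
\begin{equation}\label{eq:U}
\vartheta_K(\tau,z_0)\equiv U^{w(L)} \bmod\pp .
\end{equation}
For odd $p$ this follows from $\theta(p^j\tau)\equiv\theta^{p^j}$. For $p=2$
let $v$ be a root of $A_2$. Then $\vartheta_{A_2}(\tau,v/3)=U$ by \cite{BBG}.
Since $A_1=\Z v$ is the fixed lattice of an involution of $A_2$, we also have
$\vartheta_{A_1}(\tau,v/3)\equiv U$ mod $2$. So a summand $A_1(2^j)$ or
$A_2(2^j)$ contributes $U(2^j\tau)\equiv U^{2^j}$, and both have $w=2^j$. This
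proves (\ref{eq:U}).

By Lemma \ref{Lem:transfer}, $f=(\iota\phi)(\tau,z_0)$ is a form of weight $k$
for $\Gamma=\Gamma_0(p^b)\cap\Gamma_1(M)$, where $M$ is sufficiently divisible
and prime to $p$. It is holomorphic at the cusps if $b>0$, and $f\equiv U^w$
with $w=w(L)$. We may assume $w>k$. Put $h=12(p-1)$, so that $E_h\equiv1$ mod
$p$. Applying (F1) to $f^hE_h^{w-k}-U^{hw}$, we obtain
$(f|\gamma)^h\equiv(U|\gamma)^{hw}$ for all $\gamma\in\Gamma_0(p^b)$.

Multiply these congruences over the $n$ cosets in
$\Gamma\backslash\Gamma_0(p^b)=\Gamma_1(M)\backslash\SL$. On the left we get a
form of weight $hkn$ for $\Gamma_0(p^b)$. On the right we get a form of level
one without zeros on $\hh_1$, hence a constant times $\Delta^{hwn/12}$. The
constant is a $\pp$-unit by (F1). Now (F3) gives $hwn\le hknI$, which is (A2).
\end{proof}

\section{Description by theta series}\label{Sec:desc}
Fix $r<g$, and put $H_T=J_T+p^m\hJ_T$. These modules are stable under the maps
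$\alpha^*$. Since $\hJ_T/J_T$ is torsion free, we have for $c\in\Zp$
\begin{equation}\label{eq:H}
c\,\vartheta_T\in H_T\iff v_p(c)\ge m-\nu(T).
\end{equation}
Let $\CC$ be the set of classes $L$ with $\rk L\le r$ and $\nu(L)\ge1$. It is
finite by Proposition \ref{Prop:adm}. If $L\in\CC$ and $\sigma\in G_L$, then
$L^\sigma\in\CC$. Indeed, collecting vectors into $\sigma$-orbits shows that the
restriction of $\vartheta_L$ to $L^\sigma\otimes\C$ is congruent to
$\vartheta_{L^\sigma}$ mod $p$.

\begin{Prop}\label{Prop:desc}
Let $F$ be a formal Fourier series of degree $g$ whose coefficients
$a_F(T)\in\Zp$ depend only on the lattice $T$. Assume that $a_F(T)\equiv0$ mod
$p^m$ for $\rk T>r$, and that $\phi_T(F)\in H_T$ for $\rk T\le r$. Then
$F\equiv\sum_{L\in\CC}c_L\Theta_L$ mod $p^m$ with $c_L\in\Zp$. If $p>r+1$, then
$v_p(c_L)\ge m-\nu(L)$.
\end{Prop}
\begin{proof}
The matrix of coefficients of the $\Theta_L$ at the lattices in $\CC$ is
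unitriangular. So there is $G=\sum_{L\in\CC}c_L\Theta_L$ such that $F'=F-G$ has
vanishing coefficients at all $T\in\CC$. We must show $F'\equiv0$.

We first repeat the construction (\ref{eq:Theta}) with Jacobi series as
coefficients. For $v\in\hJ_L\otimes\Q$ put
$\Phi_{L,v}(T)=\sum_{\alpha\in\Hom(T,L)}\alpha^*v$. This does not change if $v$
is replaced by its average over $O(L)$. For $O(L)$-invariant $v$ put
\[ \Psi_{L,v}(T):=\frac1{|O(L)|}\sum_{\sigma\in G_L}
\Phi_{L^\sigma,\,v|_{L^\sigma}}(T)
=\frac{|G_L|}{|O(L)|}\sum_{\alpha\in G_L\backslash\Hom(T,L)}\alpha^*v . \]
The two expressions agree because the first one counts each $\alpha$ as often as
the order of its stabilizer. The second one shows that
\begin{equation}\label{eq:Psi}
\Psi_{L,v}(L)=v,\qquad \Psi_{L,v}(T)=0\ \text{ unless }T\le L,\qquad
v\in H_L\Rightarrow\Psi_{L,v}(T)\in H_T .
\end{equation}
By (\ref{eq:FJtheta}), the function $T\mapsto\phi_T(G)$ is a sum of functions
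$\Phi_{L,v}$ with $L\in\CC$. For such $L$, the difference
$\Phi_{L,v}-|O(L)|\Psi_{L,v}$ involves only lattices in $\CC$ of smaller rank.
By induction on the rank, there are invariant $v_L\in\hJ_L\otimes\Q$ with
\begin{equation}\label{eq:vL}
\phi_T(G)=\sum_{L\in\CC}\Psi_{L,v_L}(T)\qquad(\rk T\le r).
\end{equation}

Suppose that $F'\not\equiv0$ mod $p^m$, and let $T_0$ be maximal with
$c:=a_{F'}(T_0)\not\equiv0$. Then $\rk T_0\le r$ and $T_0\notin\CC$. In
(\ref{eq:FJ}) we have $T_{n,\lambda}\ge T$, with equality only if
$\lambda\in T$ and $n=Q(\lambda)$. Hence, mod $p^m$,
\[ \phi_{T_0}(F')\equiv c\,\vartheta_{T_0},\qquad
\phi_T(F')\equiv0\quad(T>T_0). \]
In particular $\phi_L(G)\in H_L$ for all $L\in\CC$ with $L>T_0$. By
(\ref{eq:Psi}), (\ref{eq:vL}) and descending induction, $v_L\in H_L$ for all
these $L$. Since $T_0\notin\CC$, no other $L$ contributes to (\ref{eq:vL}) at
$T_0$. So $\phi_{T_0}(G)\in H_{T_0}$, and therefore
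$c\,\vartheta_{T_0}\in H_{T_0}$. By (\ref{eq:H}) we get $\nu(T_0)\ge1$, which
contradicts $T_0\notin\CC$.

Thus $F\equiv G$, and $\phi_L(G)\in H_L$ for every $L\in\CC$. The same
induction now gives $v_L\in H_L$ for every $L\in\CC$. If $p>r+1$, all $G_L$ are
trivial and $v_L=c_L\vartheta_L$. The last assertion follows from
(\ref{eq:H}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:A} (1)]
Combine Propositions \ref{Prop:adm} and \ref{Prop:desc}. Uniqueness follows
from the linear independence of the $\Theta_L$ mod $p$. Some lattice of rank
$r$ must occur. By (A3), all ranks that occur are congruent to $r$ mod $p-1$.
For $p>r+1$ they therefore equal $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:e}]
We may assume $L\ne0$. The $p$-part of $\lev(L)$ is $p^a$ with $a=\max a_i$. In
case (1), $p^a+r-1\le2w(L)\le2k$. In case (2), $p^a\le p(p-1)I<p^{b+2}$. In
Conjecture 3.5 of \cite{BK2} we have $p\ge r+4$ and
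$2k\le r+2p-2\le3p-6\le p(p-1)$.
\end{proof}

\section{From mod $p$ to mod $p^m$}\label{Sec:pm}
In this section $p\ge5$, $p\nmid N$, and $L$ is admissible of rank $r$. Put
$n_j=\#\{i\mid a_i>j\}$ for $0\le j<a$. Then $2w(L)-r=(p-1)\sum n_jp^j$, so
\begin{equation}\label{eq:d}
2d=s-\sum_jn_jp^j .
\end{equation}
Comparing $p$-components in (A3) gives $s\equiv\sum a_i=\sum n_j$ mod $2$.
Hence $d$ is a nonnegative integer.

\subsection{Reduction to modular functions}
\begin{Lem}\label{Lem:ord}
Let $1\le t\le t_0$. Then $\theta_L$ mod $p^t$ is the expansion of a section of
$\omega^k(\chi)$ on the ordinary locus of $\X_g(N)\otimes\Z/p^t$. Likewise
$\vartheta_L$ mod $p^t$ is the expansion of a section of
$\J_L\otimes\omega^k(\chi)$ on the ordinary locus of $\X_1(N)\otimes\Z/p^t$.
\end{Lem}
\begin{proof}
Multiply by the $s$-th power of the theta series of $A_{p-1}$, of degree $g$ or
$1$ respectively. This power is congruent to $1$ mod $p^t$, as $p^{t-1}\mid s$.
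The product has weight $k$, character $\chi$ and level $p^{a+1}N$. Apply (G1)
at this level and reduce mod $p^t$.
\end{proof}

If $a=0$, then $\vartheta_LE_{p-1}^d\in J_L$ and $2d=s$, so $\nu(L)=t_0$. From
now on $a\ge1$. For $a=1$ we put $P=2$ and $t_1=1+\lfloor d/2\rfloor$.

Choose $K=\perp_iA_1(c_ip^{a_i})$ with $p\nmid c_i$ and
$K\otimes\Z_p\cong L\otimes\Z_p$, and put $M=8N\prod c_i$. Let $R$ be the ring
of modular functions for $\Gamma_1(M)$ that are holomorphic on $\hh_1$ and have
expansion in $\Zp((q))$. Its spectrum classifies elliptic curves with an
embedding of $\mu_M$, and is a finite \'etale cover of $\X_1(N)$. Let $R_a$ be
the integral closure of $R$ in the field of modular functions for
$\Gamma_1(M)\cap\Gamma_0(p^a)$ with rational coefficients. This is the
coordinate ring of the model of \cite{KM}.

Let $\J$ be the projective $R$-module of sections of $\J_L$. It consists of
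Jacobi forms of weight $0$ for $\Gamma_1(M)$, and
$\hJ_L=\J\otimes_R\Zp((q))$. So each $R$-linear map $\Lambda:\J\to R$ extends
to $\hJ_L$. For $1\le t\le t_0$ we claim that
\begin{equation}\label{eq:crit}
\nu(L)\ge t\iff\Lambda(\vartheta_L)/\theta^{2k}\in R+p^t\Zp((q))
\quad\text{for all }\Lambda .
\end{equation}
Indeed, $\theta^2$ trivializes $\omega$ over $R$. As $\J$ is projective, the
right side says that $\vartheta_L$ mod $p^t$ is a section of
$\J_L\otimes\omega^k$ over $R/p^t$. Regularity can be checked on an \'etale
cover, so this says that the section in Lemma \ref{Lem:ord} extends to
$\X_1(N)\otimes\Z/p^t$. Now use (G2).

\begin{Lem}\label{Lem:beta}
Put $\Pi=\prod_i\theta(p^{a_i}\tau)$. Then
$\beta_\Lambda:=\Lambda(\vartheta_L)/\Pi$ lies in $R_a$ for every $\Lambda$,
and it is a unit of $R_a$ for some $\Lambda$.
\end{Lem}
\begin{proof}
By (G2), the $f_\mu=\Lambda(\vartheta_{L,\mu})$ are holomorphic on $\hh_1$,
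meromorphic at the cusps, and have $p$-integral expansions. Under
$\Gamma_1(M)$ they transform like the $\vartheta_{L,\mu}$. On
$\Gamma_1(M)\cap\Gamma_0(p^a)$, both $f_0$ and $\Pi$ have weight $r/2$ and
character $\chi_p^{\sum a_i}$. So $\beta_\Lambda$ is a modular function for
this group, holomorphic on $\hh_1$.

Let $\gamma\in\Gamma_1(M)$ have lower left entry $c$. Then
$|cD_L|=\prod p^{a_i}/\gcd(c,p^{a_i})$. By the formula for $\rho(\gamma)$, the
series $|cD_L|^{1/2}f_0|\gamma$ is $\pp$-integral. Next write
$\left(\begin{smallmatrix}p^{a_i}&0\\0&1\end{smallmatrix}\right)\gamma$ as an
element of $\SL$ times an upper triangular matrix. This shows that
$|cD_L|^{1/2}\,\Pi|\gamma$ is a root of unity times a product of Jacobi theta
constants at arguments $u\tau+u'$ with $u,u'\in\Q$. It is thus $\pp$-integral
with unit leading coefficient. Hence all conjugates $\beta_\Lambda|\gamma$ have
$\pp$-integral expansions, and their elementary symmetric functions lie in $R$.

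For the second assertion take $\Lambda(\phi)=(\iota\phi)(\tau,0)$, with $\iota$
from Lemma \ref{Lem:transfer}. Then
$\beta_\Lambda=\prod\theta(c_ip^{a_i}\tau)/\theta(p^{a_i}\tau)$. This is a
unit, because $\theta(c_i\tau)/\theta(\tau)\in R^\times$ and
$\tau\mapsto p^{a_i}\tau$ maps $R$ into $R_a$.
\end{proof}

Put $p^*=\chi_p(-1)p$ and
\[ x=\frac{E_{p-1}}{\theta^{2(p-1)}},\qquad x_j=x(p^j\tau),\qquad
u_j=\frac{\theta(p^j\tau)^2}{\theta(p^{j+1}\tau)^2},\qquad
u_j'=\frac{p^*}{u_j}. \]
We have $u_j\equiv x^{p^j}$ mod $p$ as $q$-series. The Atkin--Lehner involution
at $p$ of $Y_0(4p)$ interchanges $x_0$ with $x_1$, and $u_0$ with $u'_0$. The
fibre of $Y_0(4p)$ at $p$ is reduced, and has two components which this
involution interchanges \cite{DR}. So integrality and divisibility by $p$ can
be tested on the $q$-expansions of a function and of its image. This test shows
that $u_0$, $u_0'$ are integral and that $x_0-u_0-u_0'^{\,p}$ and
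$x_1-u_0^p-u_0'$ are divisible by $p$. Replacing $\tau$ by $p^j\tau$, we get
$u_j,u_j'\in R_a$ and
\begin{equation}\label{eq:rel}
x_j\equiv u_j+u_j'^{\,p},\qquad x_{j+1}\equiv u_j^p+u_j'
\quad\bmod pR_a\qquad(0\le j<a).
\end{equation}

Restriction to the ordinary locus along the canonical subgroup maps $R_a$ to
the $p$-adic completion of $R[1/x]$, and preserves $q$-expansions. In this
completion $\epsilon_j:=u_j/x^{p^j}$ is congruent to $1$ mod $p$. So
$\Omega:=\prod_j\epsilon_j^{-n_j/2}$ is defined by the binomial series. We have
$\Pi=\theta^r\prod u_j^{-n_j/2}$ and $\theta^{r-2k}=(x/E_{p-1})^{s/2}$. For
$t\le t_0$ we have $E_{p-1}^{s/2}\equiv1$ mod $p^t$, and (\ref{eq:d}) gives
\begin{equation}\label{eq:main}
\Lambda(\vartheta_L)/\theta^{2k}\equiv x^d\,\Omega\,\beta_\Lambda\bmod p^t .
\end{equation}

\subsection{Expansion at a supersingular point}
By Igusa's theorem, the zeros of $x$ mod $p$ are the supersingular points, and
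they are simple. Fix one of them. The completed local ring of $R\otimes W$ there
is $W[[x]]$. The right side of (\ref{eq:main}) has a Laurent expansion in the
$p$-adic completion of $W((x))$. By (\ref{eq:crit}), we must decide whether its
negative terms vanish mod $p^t$.

The canonical subgroup of order $p^a$ extends analytically to the region
$v_p(x)<p^{2-a}/(p+1)$; see \cite[Chapter 3]{Ka1} and \cite[\S3]{Bu}. So the
expansion $\sum c_nx^n$ of an element of $R_a$ converges for $0<v_p(x)<1/P$.
Being integral over $R$, it is bounded by $1$ there. It therefore lies in
\[ \RR=\Bigl\{\sum c_nx^n\Bigm|Pv_p(c_n)+n\ge0,\ c_n\in W\Bigr\}
=W[[x,y]]/(x^Py-p^*),\qquad y=p^*/x^P . \]
This is a regular local ring with parameters $x,y$, and so it is factorial. Now
$u_j$ divides $p^*=x^Py$, and $u_j\equiv x^{p^j}$ mod $y$. It follows that
\begin{equation}\label{eq:inR}
\epsilon_j\in1+y\RR,\qquad\Omega\beta_\Lambda\in\RR .
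\end{equation}

\begin{Lem}\label{Lem:lead}
Let $a\ge2$ and $X=x^{p^{a-2}}$. In
$\RR/X\RR=\overline{\F}_p[[x,y]]/(X)$ we have $\Omega=\sum_{i\ge0}C_iy^i$, and
the image of every element of $R_a$ is a polynomial in $x$ alone.
\end{Lem}
\begin{proof}
We have $u_j'=x^{P-p^j}y/\epsilon_j$. Equate the two expressions for $x_j$ in
(\ref{eq:rel}) and divide by $x^{p^j}$. Since $P-p^j\ge p^{a-2}$, we obtain
\[ \epsilon_j+x^{(p+1)(p^{a-1}-p^j)}(y/\epsilon_j)^p\equiv
\epsilon_{j-1}^p+x^{(p+1)(p^{a-2}-p^{j-1})}\,y/\epsilon_{j-1}\bmod X \]
for $1\le j<a$. For $j=0$ the right side is to be replaced by $1$. For
$j\le a-2$ the displayed powers of $x$ are divisible by $X$, so
$\epsilon_j\equiv1$ by induction. For $j=a-1$, put $\epsilon=\epsilon_{a-1}$
and $\xi=y/\epsilon$. In $\RR/X\RR$ the relation becomes
$\epsilon+\xi^p=1+\xi\epsilon$. (This is essentially the curve found by
Edixhoven \cite{Ed} in the stable reduction of $X_0(p^2)$.) Hence
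\[ \epsilon=(1-\xi)^{p-1},\qquad y=\xi(1-\xi)^{p-1},\qquad
\Omega=(1-\xi)^{-r_a(p-1)/2}. \]
So $\xi$ and $\Omega$ are power series in $y$ over $\F_p$, and
$dy=(1-\xi)^{p-2}d\xi$. The coefficient of $y^i$ in $\Omega$ is
\[ \operatorname{Res}\frac{\Omega\,dy}{y^{i+1}}
=\operatorname{Res}\,(1-\xi)^{-(p-1)(r_a/2+i)-1}\frac{d\xi}{\xi^{i+1}}=C_i . \]
Finally, $R_a\otimes_RW[[x]]$ is local and is generated over $W[[x]]$ by $x_a$
\cite[Theorem 13.4.7]{KM}. By (\ref{eq:rel}), $x_a\in X\RR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:C}]
The bound $\nu(L)\le t_0$ is in Proposition \ref{Prop:adm}, and the case $a=0$
was settled above. Write $\Omega\beta_\Lambda=\sum c_nx^n$. By (\ref{eq:crit})
and (\ref{eq:main}), for $t\le t_0$ we have $\nu(L)\ge t$ if and only if
$p^t\mid c_n$ for all $n<-d$, all $\Lambda$ and all supersingular points. By
(\ref{eq:inR}), $n<-d$ implies $v_p(c_n)>d/P$. Thus
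$\nu(L)\ge\min(t_0,t_1)\ge1$.

(1) Let $a=1$. Then $s>0$ by (\ref{eq:d}). Put $v=v_p(s)=t_0-1$; we may assume
$v\ge1$. As $r$ is even, $r\le p-3$. So $2d=s-n_0\ge p^v-p+3\ge4v-1$. Hence
$d\ge2v$ and $t_1\ge t_0$.

For (2) and (3), note that for $0\le l<p^{a-2}$ the residue of
$c_{l-iP}/(p^*)^i$ mod $p$ is the coefficient of $x^ly^i$ in
$\Omega\beta_\Lambda$ mod $X$.

(2) Let $\beta_\Lambda$ be a unit, $i\ge t_1$ and $p\nmid C_i$. By Lemma
\ref{Lem:lead}, $v_p(c_{-iP})=i$. Since $-iP<-d$, we get $\nu(L)\le i$.

(3) Let $n<-d$. If $n<-t_1P$, then $v_p(c_n)>t_1$ by (\ref{eq:inR}). Otherwise
$n=l-t_1P$ with $0\le l<p^{a-2}$. Then $v_p(c_n)>t_1$ by Lemma \ref{Lem:lead},
because $p\mid C_{t_1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:closed}]
Only $\min(m,\nu(L))$ enters Theorem \ref{Thm:B}. By Theorem \ref{Thm:C} it
suffices to show $p\nmid C_i$ for $1\le i\le m-1$. For $i<p$,
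\[ C_i\equiv\binom{-r_a/2}{i}
=\frac{r_a(r_a+2)\cdots(r_a+2i-2)}{(-2)^i\,i!}\bmod p . \]
Since $\rk L$ is even and $p$ is odd, $p>\rk L+2m-4\ge r_a+2i-2\ge i$. So $C_i$
is a unit.

For the last assertion put $i=(p-r+3)/2$, so that $i\le m-1$ and $i<p$. Take
$a=i+2$ and $L=A_1\perp A_1(p^a)^{\perp(r-1)}$. Then $r_a+2i-2=p$, so
$p\mid C_i$. Choose $d$ with $iP-p^i\le d<iP$ such that $p^i$ divides
$s=2d+\sum n_jp^j$. Put $k=w(L)+d(p-1)$, and let $\chi$ be the character mod
$4$ given by $\chi_L\chi_p^s$. Then $L$ is admissible and
$t_1=i<\min(m,t_0)$. But $\nu(L)>i$ by Theorem \ref{Thm:C} (3).
\end{proof}

\section{Existence of singular forms}\label{Sec:ex}
\begin{Prop}\label{Prop:ex}
Let $p\ge5$, $p\nmid N$ and $1\le t\le\nu(L)$. Then $\theta_L$ mod $p^t$ is a
geometric form.
\end{Prop}
\begin{proof}
By Proposition \ref{Prop:adm} and Lemma \ref{Lem:ord}, $\theta_L$ defines a
section $F$ on the ordinary locus. We may check that it extends at a full level
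over $W$, as in (G3). The $p^{t-1}$-th powers of local lifts of the Hasse
invariant glue to a form $\mathcal A_g$ mod $p^t$ with Fourier expansion $1$.
Let $\mathcal A_1$ be the same form in degree one. For large $n$,
$F'=\mathcal A_g^nF$ is regular.

By (\ref{eq:FJtheta}) and (\ref{eq:nu}), every $\phi_T(\theta_L)$ mod $p^t$
lies in $J_T/p^tJ_T$. By (G1), every Fourier--Jacobi coefficient of $F'$ is
therefore divisible by $\mathcal A_1^n$. For the same reason the
Fourier--Jacobi expansion of $\mathcal A_g$ consists of the single term
$\mathcal A_1$.

Take a boundary point as in (G3) over a supersingular elliptic curve. Then
$\mathcal A_g^n$ divides $F'$ in the completed local ring mod $p^t$, hence in
the local ring by faithful flatness. So $F$ is regular near this point. The
Hasse invariant vanishes there along a divisor defined by a parameter of the
modular curve, and this divisor is not contained in the boundary. By (G4), $F$
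is regular at the unique generic point of the non-ordinary locus. It is thus
regular outside a subset of codimension at least two. A smooth scheme over
$W/p^t$ is Cohen--Macaulay, so $F$ is regular everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:B}]
Let $F$ be a geometric form mod $p^m$ whose coefficients vanish in rank $>r$.
Lift the $a_F(T)$ to $\Zp$. By (G2) and (G3), Proposition \ref{Prop:desc}
applies, and so $F$ lies in the stated module. Conversely, let $L$ be
admissible and $t=\min(m,\nu(L))$. Then $t\ge1$ by Theorem \ref{Thm:C}, and
$p^{m-t}\theta_L$ is a geometric form mod $p^m$ by Proposition \ref{Prop:ex}.
The sum is direct because the $\theta_L$ are linearly independent mod $p$.

It remains to lift. Fix a full level $M\ge3$ divisible by $N$. Let $X^*$ be the
minimal compactification at this level, regarded over $\Z[1/M]$
\cite[Chapter V]{FC}. It is flat and projective, $\omega$ is ample, and the
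boundary has codimension $g\ge2$ in each fibre. Choose $k_0$ with
$H^1(X^*,\omega^k)=0$ for $k\ge k_0$. For almost all $p$, the fibre of $X^*$ at
$p$ is normal and $p\nmid M\,|\mathrm{GSp}_{2g}(\Z/M)|$. For such $p$ and
$k\ge k_0$, a geometric form mod $p$ extends to this fibre and lifts to $X^*$.
Averaging gives a lift of level $N$ and character $\chi$. By induction on $m$,
all geometric forms mod $p^m$ lift.

If $k<k_0$ and $p-1>2k_0$, an admissible lattice has $s=0$. It then has rank
$2k$, level dividing $N$ and character $\chi$. So $\theta_L$ is its own lift.
\end{proof}

\section{Reduction to a single weight}\label{Sec:one}
We prove Theorem \ref{Thm:A} (2) by a counting argument modelled on the
Milnor--Moore freeness theorem \cite{MM}.

Let $l=\lfloor r/(p-1)\rfloor$. Choose $N'=p^eN$ divisible by the levels of all
admissible lattices of rank $\le r$ and of all $A_{p-1}(p^i)$ with $p^i\le l$.
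For $0\le j\le l$, let $V_j$ be the $\Q$-span of the $\theta_L$ with
$\rk L=r-j(p-1)$, $\lev(L)\mid N'$ and (A3). Let $B_j$ be the module of
$p$-integral elements of $V_j\oplus\dots\oplus V_l$. It is free of full rank
over $\Zp$, and $B_j/p^mB_j$ embeds into the Fourier series mod $p^m$. For
$f=\sum_{i\ge j}f_i\in B_j$ with $f_i\in V_i$, and $n\ge0$, put
\[ f[n]=\sum_{i\ge j}(1+pn)^{i-j}f_i . \]
Lemma \ref{Lem:app}, with $z^{p-1}=(1+pn)^{-1}$, shows that $f[n]\in B_j$. Let
$P_j$ be the set of $f\in B_j/p^mB_j$ with $f[n]=f$ for all $n$. It contains
the image of $V_j\cap B_j$, so
\begin{equation}\label{eq:Pj}
|P_j|\ge p^{m\dim V_j}.
\end{equation}

By part (1), $F\equiv G$ mod $p^m$ for some $G\in B_0$. Lemma \ref{Lem:app},
applied to $(G-F)/p^m$, gives $z^rG[n]\equiv z^{2k}G$ mod $p^m$ for $z$ as
above. The series $G[n]$ and $G$ have the same coefficients in rank $r$, and
one of these is a unit. Hence $z^r\equiv z^{2k}$, and the class of $G$ lies in
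$P_0$. It now suffices to prove equality in (\ref{eq:Pj}) for $j=0$.

Let $Y_j$ be the series (\ref{eq:Theta}) for the lattice $A_{p-1}^{\perp j}$.
Its Sylow subgroup is the wreath product of $\Z/p$ with a Sylow $p$-subgroup of
the symmetric group $S_j$. Consider an element of this group and a cycle of
length $p^i$ of the underlying permutation. The cycle contributes
$A_{p-1}(p^i)$ to the fixed lattice if the sum of the $\Z/p$-components along
it is zero, and contributes $0$ otherwise. Therefore
$Y_j=\sum_{i=0}^jY_{j,i}$, where $Y_{j,i}$ involves lattices of rank
$(j-i)(p-1)$, and $Y_jB_j\subset B_0$. The number of elements with fixed
lattice $0$ is congruent to $(p-1)^j$ mod $p$, since each nontrivial
permutation contributes a multiple of $p$. So $Y_{j,j}$ is a constant of
valuation $-j-v_p(j!)$.

Put $Y_j[n]=\sum_i(1+pn)^iY_{j,i}$. This is $p$-integral by Lemma
\ref{Lem:app}. It is a polynomial of degree $j$ in $n$, and its $j$-th finite
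difference is the unit $p^jj!\,Y_{j,j}$. We claim that
\[ \bigoplus_{j=0}^lP_j\longrightarrow B_0/p^mB_0,\qquad
(f^{(j)})_j\longmapsto\sum_jY_jf^{(j)} \]
is injective. If the sum vanishes, applying $[n]$ gives
$\sum_jY_j[n]f^{(j)}\equiv0$ for all $n$. Suppose that $j$ is the largest index
with $f^{(j)}\ne0$. Then the $j$-th finite difference in $n$ gives
$f^{(j)}=0$, a contradiction.

Thus $\prod_j|P_j|\le p^{m\sum_j\dim V_j}$, and (\ref{eq:Pj}) is an equality
for every $j$. This completes the proof of Theorem \ref{Thm:A}. \qed

\section{Appendix: Divided congruences of higher degree}
\begin{Lem}\label{Lem:app}
Let $F_1,\dots,F_l$ be rational multiples of theta series of degree $g$ or of
elements of $M_k(\Gamma_0^{(g)}(N),\chi)_{\Zp}$, with weights
$k_i\in\frac12\Z$. If $\sum F_i$ is $p$-integral, then so is
$\sum z^{2k_i}F_i$ for every $z\in\Z_p^\times$.
\end{Lem}
\begin{proof}
Let $M$ be a multiple of $8p$ and of all the levels. Every Fourier coefficient
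occurs as the coefficient of some $q^n\zeta^\lambda$ in some $\phi_T$. Fix $T$,
$n$, $\lambda$ and a prime $\ell\nmid M$. Keep those terms of $\phi_T(F_i)$
whose exponent of $\zeta$ lies in $\lambda+\ell T^\vee$, and put $\zeta=1$. The
resulting series $f_i$ is a combination of values of $\phi_T(F_i)$ at points of
$\ell^{-1}T$. So it is a form of weight $k_i$ for
$\Gamma_0(M)\cap\Gamma_1(\ell^2)$, with rational coefficients and a quadratic
character. For large $\ell$, its $n$-th coefficient is the chosen coefficient
of $F_i$.

It is therefore enough to treat the $f_i$. By density we may assume that $z$ is
an integer prime to $M$ with $z\equiv1$ mod $\ell^2$. If all $k_i$ are
integers, apply (F2) at level $M\ell^2$ with $\delta=z^2$.

In general write $\sum f_i=f+\theta f'$, where $f$ and $f'$ are sums of forms
of integral weight, with poles at the cusps allowed. Put $y=(\theta-1)/2$. We
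claim that the reduction of $y$ does not lie in the fraction field
$\mathcal K\subset\F_p((q))$ of $\mathcal D/p\mathcal D$. Suppose that it does.
For odd $p$, take a quadratic nonresidue $\delta$ mod $p$ with $\delta\equiv1$
mod $4$. Then $[\delta]\theta^2=\delta\theta^2$, so $\delta$ is a square in
$\mathcal K$. For $p=2$, take $\delta\equiv5$ mod $8$. Then $[\delta]$ adds $1$
to $y^2+y=(\theta^2-1)/4$ mod $2$, so $[\delta]y-y$ is a root of $X^2+X+1$ in
$\mathcal K$. Both conclusions are impossible in $\F_p((q))$.

Since $\sum f_i=(f+f')+2f'y$ is $p$-integral, the claim shows that $f+f'$ and
$2f'$ lie in $\mathcal D$. Hence
\[ \sum z^{2k_i}f_i=[z^2](f+f')+\frac{z\theta-1}{2}\cdot[z^2](2f') \]
is $p$-integral.
\end{proof}

\end{document}
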